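# Admissibility of directed rank tests and inadmissibility of two-sided rank tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two experimental groups are often compared by the Wilcoxon–Mann–Whitney test or, when the response is a vector, by applying that test along several directions. We ask whether these procedures can be uniformly improved by some other test, which need not be based on ranks. We prove that the one-sided Wilcoxon, normal scores and Savage tests are admissible against stochastically ordered alternatives, for all sample sizes and all attainable levels. So are their averages over directions, in every dimension. The Wilcoxon versions remain admissible when the only alternatives are small shifts of an unknown density. In contrast, the two-sided Wilcoxon, normal scores and Savage tests are inadmissible for all large, comparable sample sizes. Each is dominated by a rank test of the same size whose power is at least as large at every pair of continuous distributions, and strictly larger at every distinct pair with a common support. It follows that, over nonatomic distributions, the integrated test of Davidov and Peddada is admissible, whereas their test based on the best separating direction is inadmissible in large samples.

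*AMS subject classifications.* 62C15, 62G10, 60E15, 62H15.

*Key words and phrases.* Admissibility, nonparametric tests, order-restricted statistical inference, Ramsey's theorem, Wilcoxon–Mann–Whitney test.

## 1. Introduction

A toxicologist who compares exposed animals with controls seldom trusts a parametric model, but usually knows in which direction exposure should move the responses. For a single response the standard tool is the Wilcoxon–Mann–Whitney (WMW) test. For several responses, Davidov and Peddada (2013) compute the WMW statistic for each nonnegative linear combination, and then either maximize or average over the combinations. The case for such tests rests mainly on asymptotic efficiency and on simulation. This leaves a basic finite sample question unanswered. Is there a test with no larger type I error whose power is never lower and is sometimes higher? Since ranks discard the spacings between the observations, one might well expect so.

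Let $X_1,\dots,X_n$ and $Y_1,\dots,Y_m$ be independent samples from laws $P$ and $Q$ on $\mathbb R^p$. Put $N=n+m$ and denote the pooled sample by $Z=(Z_1,\dots,Z_N)$. We write $P\preceq_{\rm st}Q$ if $P(U)\le Q(U)$ for all Borel upper sets $U$, and $P\prec_{\rm st}Q$ if in addition $P\ne Q$. The problem of testing for order is

$$H_0:P=Q\qquad\text{versus}\qquad H_1:P\prec_{\rm st}Q. \tag{1.1}$$

A test is a Borel function $\phi$ of $Z$ with values in $[0,1]$, and its power function is $\beta_\phi(P,Q)=\mathbb E\phi(Z)$.

**Definition 1.1.** A test $\psi$ is *at least as good as* $\phi$ if $\beta_\psi\le\beta_\phi$ throughout the null and $\beta_\psi\ge\beta_\phi$ throughout the alternative. It *dominates* $\phi$ if, moreover, one of these inequalities is somewhere strict. A test which no test dominates is *admissible*.

For continuous univariate data a rank test has constant size $\alpha$, so its competitors are all tests of level $\alpha$.

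Optimality of rank tests has been studied since the 1950s. The one-sided WMW test is locally most powerful *among rank tests* against suitable alternatives [Lehmann (1953), Hájek, Šidák and Sen (1999)]. It and the normal scores test have high asymptotic efficiency [Hodges and Lehmann (1956), Chernoff and Savage (1958)]. Neither fact implies admissibility. Most powerful permutation tests generally use more than the ranks [Lehmann and Stein (1949)], and optimal invariant tests may be inadmissible; cf. Lehmann and Romano (2005, Chapter 6). In estimation, invariance under monotone transformations does lead to an inadmissible rule [Brown (1988)]. The two-sided WMW test can be biased [Sugiura (1965)], but a biased test need not be inadmissible. For ordered categorical data the exponential family theory of Matthes and Truax (1967) applies, and admissibility is well understood [Berger and Sackrowitz (1997), Cohen and Sackrowitz (1998)]. For continuous data we believe the question to be an old one, and we know of no earlier answer for either the one-sided or the two-sided WMW test.

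We answer both questions. The one-sided test is admissible. This holds for every increasing score function and for averages over directions in any dimension (Theorem 3.1). For Wilcoxon scores it holds even in the classical shift model (Theorem 3.2). The two-sided test is inadmissible in large samples, and a single competitor works against all continuous alternatives at once (Theorem 3.3). Thus nothing can be gained uniformly by using the spacings in a one-sided test, while the two-sided test can be improved without using them at all.

The remainder of the paper is arranged as follows. Section 2 presents two exact properties of rank statistics. Section 3 contains the admissibility and inadmissibility theorems and applies them to the multivariate tests. Section 4 discusses what remains open. All proofs are collected in the Appendix.

## 2. Some properties of rank statistics

The WMW statistic is the derivative, with respect to a shift, of the sum of the distances between observations. Our first result shows that this sum is an exact negative log-likelihood, once the unknown density is integrated out.

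**Proposition 2.1.** *Let $\gamma(x)=\int|s^Tx|\,\tau(ds)$, where $\tau$ is a finite measure on the unit sphere of $\mathbb R^p$. There is a random positive continuous function $f_0$ on $\mathbb R^p$ such that $\mathbb Ef_0(x)\le1$ for all $x$ and*

$$\mathbb E\prod_{i=1}^Nf_0(z_i)=\exp\Big\{-\sum_{i<j}\gamma(z_i-z_j)\Big\}\qquad\text{for all }z_1,\dots,z_N. \tag{2.1}$$

For $p=1$ and $\gamma(x)=|x|$, the sum in (2.1) is proportional to the Wilcoxon dispersion of Jaeckel (1972). The integrated likelihood of a shift $t$ is then proportional to $\exp\{-\sum_{i,j}|Y_j-X_i-t|\}$, which is maximized by the Hodges–Lehmann estimator.

**Remark 2.1.** The function $f_0$ is the exponential of a Gaussian field, as in the density priors of Leonard (1978). The Gaussian calculation is familiar from directed polymers [Kardar (1987)] and from max-stable fields [Kabluchko, Schlather and de Haan (2009)]. Tailoring a prior to the sample size, so that nuisance parameters integrate out exactly, is the method of Kiefer and Schwartz (1965).

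Next let $p=1$ and let $P$ and $Q$ be continuous. The ranks are recorded by a *word*

$$w\in\mathcal W=\Big\{w\in\{0,1\}^N:\sum_iw_i=m\Big\},$$

where $w_i=1$ if the $i$th smallest observation is a $Y$. Let $\pi(w)$ be the probability of $w$ under $(P,Q)$. It is constant when $P=Q$.

A *block system* is a family $\mathcal B$ of disjoint intervals of $\{1,\dots,N\}$, no two of which are adjacent. A probability measure on $\mathcal W$ is called *$\mathcal B$-shuffled* if it is invariant under permutations within each block and its letters outside the blocks are nonrandom. Write $y(w)=(\sum_{i\in B}w_i)_{B\in\mathcal B}$ for the vector of block sums.

**Proposition 2.2.** *Fix continuous laws $P$ and $Q$, a block system $\mathcal B$, and the letters outside the blocks. There is a convex function $\Phi$ on $\prod_{B\in\mathcal B}[0,|B|]$ such that*

$$\sum_w\rho(w)\pi(w)=\sum_w\rho(w)\Phi(y(w))$$

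*for every $\mathcal B$-shuffled measure $\rho$ with these outside letters.*

Through Jensen's inequality, Proposition 2.2 produces linear inequalities among rank probabilities. They hold for all $(P,Q)$ and become equalities under the null.

**Example 2.1.** Let $n=2$ and $m=3$. Take the blocks $\{1,2\}$ and $\{4,5\}$, with $w_3=1$. Then $\Phi(0,2)+\Phi(2,0)\ge2\Phi(1,1)$, that is,

$$\pi(00111)+\pi(11100)\ge\tfrac12\{\pi(01101)+\pi(01110)+\pi(10101)+\pi(10110)\}.$$

An early inequality of a similar kind is $\pi(0011)+\pi(1100)\ge1/3$ for $n=m=2$, which Lehmann (1951) used to construct an unbiased test.

## 3. Admissibility of directional tests

### 3.1. Background and motivation

Let $\mathcal S_+^{p-1}$ be the set of unit vectors with nonnegative coordinates. The centered WMW statistic in the direction $s$ is

$$W(s)=\sum_{i=1}^n\sum_{j=1}^m\operatorname{sgn}\{s^T(Y_j-X_i)\}.$$

Up to normalization, and with ties counted as one half, the three statistics proposed by Davidov and Peddada (2013) for (1.1) are

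$$S_{n,m}=\max_{s\in\mathcal S_+^{p-1}}W(s),\qquad I_{n,m}=\int_{\mathcal S_+^{p-1}}W(s)\,ds,\qquad I^+_{n,m}=\int_{\mathcal S_+^{p-1}}[W(s)]_+\,ds.$$

They showed that all three tests are consistent. In their simulations none was uniformly best.

The statistic $S_{n,m}$ is a rank analogue of Roy's largest root, which for two samples is Hotelling's $T^2$. The $T^2$ test is admissible [Stein (1956)], as are tests with closed convex acceptance regions in a wide class of exponential families [Birnbaum (1955)]. Given the pooled sample, each of the three statistics above is a convex function of the group labels. Normal theory therefore suggests that all three tests are admissible. We shall see that this analogy is correct only for the statistic which is linear in the labels.

### 3.2. Testing for order

Let $h$ be a nondecreasing, nonconstant and integrable function on $(0,1)$. Define scores $a_i=\mathbb Eh(U_{i:N})$, where $U_{1:N}<\dots<U_{N:N}$ are uniform order statistics. The Wilcoxon, normal and Savage scores arise when $h$ is the uniform, normal and exponential quantile function, respectively. For a probability measure $\sigma$ on $\mathcal S_+^{p-1}$, let

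$$T=\int\sum_{j=1}^ma_{R_j(s)}\,\sigma(ds),\qquad\phi=\mathbb I\{T>c(Z)\}. \tag{3.1}$$

Here $R_j(s)$ is the rank of $s^TY_j$ among $s^TZ_1,\dots,s^TZ_N$, and scores are averaged over ties. The critical value $c$ may be any Borel function which is symmetric in $Z_1,\dots,Z_N$. Constants, permutation quantiles and pooled bootstrap quantiles are all allowed. With Wilcoxon scores, the uniform $\sigma$ gives $I_{n,m}$, and equal masses at the coordinate vectors give the rank-sum statistic of O'Brien (1984).

Call a class $\mathcal F$ of laws on $\mathbb R^p$ *rich* if it is convex, contains all laws with a Lebesgue density, and contains every law which is absolutely continuous with respect to one of its members. The laws with densities, the nonatomic laws and the class of all laws are each rich.

**Theorem 3.1.** *Let $n,m,p\ge1$, and let $P$ and $Q$ range over a rich class $\mathcal F$. If $\psi$ is at least as good as the test (3.1) for the problem (1.1), then $\psi=\phi$ almost surely under $P^n\times Q^m$ for all $P,Q\in\mathcal F$. In particular, $\phi$ is admissible.*

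For $p=1$ and continuous data, Theorem 3.1 shows that the one-sided WMW, normal scores and Savage tests are admissible at every level which they attain without randomization. Because the conclusion is uniqueness, it persists when the alternative is enlarged within $\mathcal F$. For example, it holds against pairs ordered by the linear stochastic order of Davidov and Peddada (2013).

**Remark 3.1.** The proof uses Ramsey's theorem to find clusters of points within which a competitor sees only ranks. Reductions of this type are known in computer science [Moran, Snir and Manber (1985)], including lower bounds for two-sample testing [Diakonikolas, Kane and Liu (2023)]. The clusters then receive masses of different orders of magnitude, in the spirit of stepwise Bayes arguments [Hsuan (1979), Meeden, Ghosh and Vardeman (1985)].

### 3.3. Shift alternatives

A competitor has an easier task when there are fewer alternatives. For Wilcoxon scores, however, small shifts in one direction already determine the test.

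**Theorem 3.2.** *Let $\phi$ be the test (3.1) with Wilcoxon scores. Fix $t_0>0$, a unit vector $\delta$ with positive coordinates, and a set $\mathcal D$ which is $L^1$-dense among the probability densities on $\mathbb R^p$. Suppose that, for all $f\in\mathcal D$ and $0<t<t_0$,*

$$\beta_\psi(f,f)\le\beta_\phi(f,f)\qquad\text{and}\qquad\beta_\psi(f,f(\cdot-t\delta))\ge\beta_\phi(f,f(\cdot-t\delta)).$$

*Then $\psi=\phi$ Lebesgue almost everywhere.*

Thus the one-sided WMW test is admissible in the shift model with an unknown density. This remains so if the density is known to be a finite mixture of normals.

**Remark 3.2.** We prove Theorem 3.2 for any number of dose groups. If $Z_i$ has density $f(\cdot-td_i\delta)$ for known doses $d_i$, the conclusion holds for

$$T=\int\sum_{i<j}(d_j-d_i)\operatorname{sgn}\{s^T(Z_j-Z_i)\}\,\sigma(ds). \tag{3.2}$$

For $p=1$ this is the trend statistic of Cuzick (1985).

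Paired samples can be treated in the same way. Suppose the differences $Z_1,\dots,Z_N$ are i.i.d. with density $f(\cdot-t)$ on $\mathbb R$, where $f$ is an unknown even density. Let $R_i^+$ be the rank of $|Z_i|$.

**Proposition 3.1.** *For every constant $c$, the signed rank test $\mathbb I\{\sum_iR_i^+\operatorname{sgn}(Z_i)>c\}$ is admissible for testing $t=0$ against $t>0$.*

### 3.4. Two-sided tests

Now let $p=1$ and let the laws be continuous. Write $T(w)=\sum_ia_iw_i$, where $a_1\le\dots\le a_N$ and $\sum_ia_i=0$. A *two-sided test* is a rank test which accepts when $c_-<T<c_+$ and rejects when $T<c_-$ or $T>c_+$. Its values at $T=c_\pm$ are arbitrary. We assume that, for a constant $K$,

$$\sum_ia_i^2\le KN,\qquad K^{-1}\le N(a_{i+1}-a_i)\le K\quad\text{for }N/4\le i\le3N/4, \tag{3.3}$$

$$K^{-1}\le m/n\le K,\qquad|c_\pm|\le K\sqrt N,\qquad c_+-c_-\ge K^{-1}\sqrt N. \tag{3.4}$$

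Condition (3.3) is immediate for the centered Wilcoxon, Savage and van der Waerden scores. For normal scores it follows from the identity $a_{i+1}-a_i=\mathbb Eh'(U_{i+1:N+1})/(N+1)$ and the bounds $1\le h'(u)\le C/\{u(1-u)\}$. By asymptotic normality, the usual critical values at any fixed level $\alpha\in(0,1)$ satisfy (3.4).

**Theorem 3.3.** *For each $K$ there is an $N_0$ with the following property. If $N\ge N_0$ and $\phi$ is a two-sided test satisfying (3.3) and (3.4), then there is a randomized rank test $\psi$ such that:*

(i) *$\psi$ and $\phi$ have the same size;*

(ii) *$\beta_\psi(P,Q)\ge\beta_\phi(P,Q)$ for all continuous $P$ and $Q$;*

(iii) *the inequality in* (ii) *is strict whenever $P\ne Q$ have the same support.*

Theorem 3.3 shows that the two-sided WMW test is inadmissible against shifts, against stochastic order in either direction, and against the general alternative $P\ne Q$.

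The idea is as follows. A word may contain a long run of zeros or of ones and still have $T$ just inside the acceptance interval, because the other letters can compensate for the run. By Proposition 2.2, such words are on average at least as probable as words in which the run is replaced by a random arrangement of zeros and ones. This arrangement adds noise of order $\sqrt N$ to $T$. Starting from both ends of the acceptance interval, the noise increases the mean distance of $T$ from the midpoint. A second use of convexity collapses the two halves of the resulting distribution onto their means, and these means lie in the rejection region. Both ends of the interval are needed, in agreement with Theorem 3.1.

### 3.5. Testing along the best separating direction

When $p\ge2$, maximizing over directions makes a test two-sided on some samples, although the alternative in (1.1) is one-sided.

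**Theorem 3.4.** *Fix $p\ge2$, $\alpha\in(0,1)$ and $K\geq 1$. Consider (1.1) over the nonatomic laws on $\mathbb R^p$, and the tests which reject when $I_{n,m}$, $S_{n,m}$ or $I^+_{n,m}$ exceeds the $1-\alpha$ quantile of its permutation distribution. The first test is admissible for all $n$ and $m$. The other two are inadmissible whenever $K^{-1}\le m/n\le K$ and $N$ is sufficiently large.*

**Remark 3.3.** The dominating tests differ from the original ones only on samples contained in a line. They therefore gain power only at laws with a singular component. For laws with densities our results give the admissibility of $I_{n,m}$, but do not decide that of the other two tests.

## 4. Concluding remarks and some open problems

For the classical linear rank statistics, admissibility depends on whether the direction of the effect is specified in advance. If it is, no test improves uniformly on the rank test, whatever the sample sizes and the dimension. If the sign is chosen from the data, then in large samples a uniform improvement exists.

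Theorem 3.3 is a qualitative result. We have not computed $N_0$, and the gain from our construction near the null is exponentially small in $N$. It would be of interest to know the largest possible gain, and the smallest sample sizes at which the two-sided WMW test at level $0.05$ can be improved.

Several other questions remain. The density in Proposition 2.1 is very irregular, so Theorem 3.2 says nothing about shift models with a log-concave density. We do not know whether the normal scores test is admissible against shifts alone, or whether the test based on $S_{n,m}$ is admissible over laws with densities. Finally, the argument of Section 3.4 suggests that the Kruskal–Wallis test is also inadmissible in large samples, but we have not proved this.

## Appendix: Proofs

**Proof of Proposition 2.1.** If $B$ is a two-sided Brownian motion, then $x\mapsto\sqrt2B(s^Tx)$ has covariance $|s^Tx|+|s^Ty|-|s^T(x-y)|$. Integrating over $s$ shows that $\gamma(x)+\gamma(y)-\gamma(x-y)$ is the covariance of a centered Gaussian field $G$. Since $\operatorname{Var}\{G(x)-G(y)\}=2\gamma(x-y)\le C|x-y|$, the field has a continuous version.

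Put $f_0=\exp(G-N\gamma)$. Then $\mathbb Ef_0(x)=e^{(1-N)\gamma(x)}\le1$, and (2.1) follows from

$$\tfrac12\operatorname{Var}\sum_iG(z_i)=N\sum_i\gamma(z_i)-\sum_{i<j}\gamma(z_i-z_j).\qquad\square$$

**Proof of Proposition 2.2.** With $P_0=P$ and $P_1=Q$,

$$\pi(w)=n!\,m!\int_{z_1<\dots<z_N}\prod_iP_{w_i}(dz_i).$$

Fix the variables $z_i$ whose indices lie outside the blocks, and set $z_0=-\infty$ and $z_{N+1}=\infty$. Because the blocks are not adjacent, the variables of a block $B$ range over the interval $I_B$ between two fixed neighbors. The integrals over different blocks factorize.

Averaging over the $|B|!$ permutations of the letters in $B$ turns the ordered integral into $P(I_B)^{|B|-y_B}Q(I_B)^{y_B}/|B|!$. The asserted identity therefore holds with

$$\Phi(y)=\int\prod_{B\in\mathcal B}P(I_B)^{|B|-y_B}Q(I_B)^{y_B}\,d\Lambda, \tag{A.1}$$

where $0^0=1$. Here $\Lambda$ is a positive constant times the product of the laws $P_{w_i}$ over the outside positions, restricted to increasing vectors.

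For $0<t<1$, the value of the integrand at $ty+(1-t)y'$ is the weighted geometric mean of its values at $y$ and $y'$. Convexity follows from the arithmetic–geometric mean inequality. $\square$

**Proof of Theorem 3.1.** We may average $\psi$ over permutations within each sample. This preserves its power, and wherever the average equals $\phi\in\{0,1\}$, so does $\psi$.

Put $D=\psi-\phi$. For $z\in(\mathbb R^p)^N$ and $w\in\mathcal W$, write $D(z,w)$ and $\phi(z,w)$ for the values obtained when the points with $w_i=1$ form the second sample.

If $P\in\mathcal F$ has compact support, choose a uniform law $P'$ on a cube lying above that support. Then $P\prec_{\rm st}(1-t)P+tP'$ for $0<t<1$, and letting $t\to0$ gives $\beta_D(P,P)\ge0$. Hence, for compactly supported members of $\mathcal F$,

$$\beta_D(P,P)=0,\qquad\beta_D(P,Q)\ge0\quad\text{if }P\preceq_{\rm st}Q. \tag{A.2}$$

Suppose the conclusion fails for some $(P,Q)$. Condition $(P+Q)/2$ on a large cube. This gives a compactly supported $H\in\mathcal F$, a word $w^0$ and an $\eta>0$ such that $E=\{z:|D(z,w^0)|>\eta\}$ has positive $H^N$-measure.

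*Step 1: an array of points.* Fix an integer $M$, and an integer $R$ to be specified in Step 2. By martingale convergence, the averages of a bounded Borel function over shrinking dyadic cubes converge to the function almost everywhere, with respect to any probability measure. In particular, there are dyadic cubes $C_1,\dots,C_N$ such that $E$ has probability greater than $1-R^{-N}$ under $\prod_jH(\cdot\mid C_j)$.

Choose $2R$ further closed cubes which form a chain, strictly increasing in every coordinate. Place the first $R$ strictly below the support of $H$ and the last $R$ strictly above it. Let $\bar H\in\mathcal F$ be the average of $H$ and the uniform laws on these cubes.

Draw independent points $z_{j,r}$, for $0\le j\le N+1$ and $1\le r\le R$, as follows:

- $z_{0,r}$ is uniform on the $r$th lower cube;
- $z_{j,r}$ has law $H(\cdot\mid C_j)$ for $1\le j\le N$;
- $z_{N+1,r}$ is uniform on the $r$th upper cube.

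By a union bound, with positive probability

$$(z_{1,r_1},\dots,z_{N,r_N})\in E\qquad\text{for all }r_1,\dots,r_N. \tag{A.3}$$

Any $N$-tuple of entries from distinct positions of the array has a law which is absolutely continuous with respect to $\bar H^N$. So, almost surely, the dyadic $\bar H^N$-averages of every $D(\cdot,w)$ converge to its value at every such tuple. Fix an array with both properties.

Let $H_{j,r}\in\mathcal F$ be $\bar H$ conditioned on a dyadic cube containing $z_{j,r}$. Take these cubes of a common size, so small that two things hold. First, replacing the entries of any of the above tuples by independent draws from the corresponding $H_{j,r}$ gives an expected value of $D(\cdot,w)$ within $1/M$ of its value at the tuple. Second, the cubes inherit all strict coordinatewise inequalities between the entries.

*Step 2: Ramsey's theorem.* Color each subset $\{r_1<\dots<r_N\}$ of $\{1,\dots,R\}$ by the list of integers

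$$\big\lfloor M\,D((z_{j_1,r_1},\dots,z_{j_N,r_N}),w)\big\rfloor,\qquad0\le j_1\le\dots\le j_N\le N+1,\quad w\in\mathcal W.$$

The number of colors is bounded in terms of $N$ and $M$. By the theorem of Ramsey (1930), $R$ can be chosen in advance so that some set of $(N+2)M$ indices has all its $N$-subsets of one color.

Split this set into $N+2$ consecutive groups of size $M$, numbered $0,\dots,N+1$. In row $j$ retain only the entries whose second index lies in group $j$. Order the retained entries by their second index.

The *type* of an increasing $N$-tuple of retained entries is the vector $k=(k_0,\dots,k_{N+1})$ of its row counts. Select one representative $z^{M,k}$ of each type. For every tuple $z$ of type $k$ and every $w$,

$$|D(z,w)-D(z^{M,k},w)|\le1/M.$$

Let $M\to\infty$ along a subsequence on which, for all $k$ and $w$, the value $\phi(z^{M,k},w)$ is a constant $\phi_k(w)$ and $D(z^{M,k},w)$ converges to a limit $d(k,w)$. Then

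$$d(k,w)\le0\ \text{ if }\phi_k(w)=1,\qquad d(k,w)\ge0\ \text{ if }\phi_k(w)=0. \tag{A.4}$$

By (A.3), $d((0,1,\dots,1,0),w^0)\ne0$.

*Step 3: a limiting problem.* Let $\Omega=[0,N+2)$, and call $[j,j+1)$ its $j$th row. Partially order $\Omega$ by declaring $x$ below $x'$ if $x<x'$ and either $x$ is in the bottom row or $x'$ is in the top row. For samples of sizes $n$ and $m$ from bounded densities $f$ and $g$ on $\Omega$, let $k$ be the pooled row counts and $w$ the word of ranks. We claim that

$$\mathbb E_{f,f}\,d(k,w)=0,\qquad\mathbb E_{f,g}\,d(k,w)\ge0\ \text{ if }\int_U(g-f)\ge0\text{ for all upper sets }U\subset\Omega. \tag{A.5}$$

To see this, cut $\Omega$ into intervals of length $1/M$ and match them, in order, with the retained entries. Replace each observation by a draw from the corresponding $H_{j,r}$. This Markov kernel is stochastically increasing for the order on $\Omega$, so (A.2) applies to the images of $f$ and $g$.

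The probability that two observations fall in the same interval is $O(1/M)$. Otherwise the conditional expectation of $D$ is within $2/M$ of $D(z^{M,k},w)$. Letting $M\to\infty$ proves (A.5).

Take $f=q_j$ on row $j$, where $q$ is a positive probability vector. Under $(f,f)$ the counts $k$ are multinomial, and $w$ is uniform and independent of the order statistics. The first part of (A.5) is thus a polynomial identity in $q$. It yields

$$\sum_wd(k,w)=0\qquad\text{for every }k. \tag{A.6}$$

*Step 4: the leading type.* Put $\omega_0=0$, $\omega_{N+1}=1$ and $\omega_j=(N+1)^j$ for $1\le j\le N$. The map $k\mapsto\omega^Tk$ is injective on types. Let $k^*$ minimize it among the types for which $d(k,\cdot)\not\equiv0$.

At a fixed representative of type $k^*$ from our subsequence, the statistic has the form $\sum_iA_iw_i$, and the critical value does not depend on $w$. Hence the statistic is strictly larger at every rejected word than at every accepted word. By (A.4) and (A.6),

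$$\sum_wd(k^*,w)\sum_iA_iw_i<0. \tag{A.7}$$

Let $l=k_0^*$ and $r=N-k_{N+1}^*$. Points in the bottom and top rows have the same rank in every direction, so $A_i=a_i$ for $i\le l$ and for $i>r$. Replace $h$ by a bounded nonconstant truncation, and change these $A_i$ accordingly. If the truncation level is high enough, (A.7) is preserved. With $U_{0:N}=0$ and $U_{N+1:N}=1$, define

$$b_0(u)=\mathbb Eh(uU_{l+1:N}),\qquad b_{N+1}(u)=\mathbb Eh(u+(1-u)U_{r:N}),\qquad0<u<1.$$

Both functions are bounded and nondecreasing. Moreover, $\int b_0\le\int h\le\int b_{N+1}$. The first inequality is strict if $l<N$ and the second if $r>0$. Since $l\le r$, at least one is strict.

Conditioning on $U_{l+1:N}$ and on $U_{r:N}$, respectively, gives

$$\mathbb Eb_0(U_{i:l})=A_i,\qquad\mathbb Eb_{N+1}(U_{i:N-r})=A_{r+i}.$$

For $1\le j\le N$, choose a polynomial $b_j$ such that $\mathbb Eb_j(U_{i:k_j^*})$ equals the score $A$ of the $i$th point of the representative in row $j$, for $1\le i\le k_j^*$. This is possible because the densities of these order statistics are linearly independent polynomials. Set $b(j+u)=b_j(u)$. Then, for every $q$, the order statistics $Z_{(i)}$ of the sample in $\Omega$ satisfy

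$$\mathbb E_{f,f}\{b(Z_{(i)})\mid k=k^*\}=A_i,\qquad1\le i\le N. \tag{A.8}$$

Now let $q_j$ be proportional to $\varepsilon^{\omega_j}$, and put $\bar b=\int bf$. We show that, for small $\varepsilon$, $\int_U(b-\bar b)f\ge0$ for all upper sets $U$.

If $U$ consists of the top row and a subset of the middle rows, the integral equals

$$q_{N+1}\Big\{\int b_{N+1}-\int b_0+o(1)\Big\}>0,$$

uniformly in the subset. Every other upper set is an interval from some $x$ to $N+2$, with $x$ in the bottom or top row. On each of these two rows the integral is concave in $x$. It is nonnegative at the ends of the row, and hence throughout.

We may therefore apply (A.5) to $g=f\{1+t(b-\bar b)\}$ for small $t>0$. Differentiating at $t=0$, and using (A.6) to remove $\bar b$, we obtain

$$\sum_k\binom Nk\prod_jq_j^{k_j}\sum_wd(k,w)\sum_iw_i\,\mathbb E_{f,f}\{b(Z_{(i)})\mid k\}\ge0.$$

The conditional expectations do not depend on $q$. As $\varepsilon\to0$ the term $k=k^*$ dominates, and it is negative by (A.7) and (A.8). This contradiction proves the theorem. $\square$

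**Proof of Theorem 3.2.** We work with the statistic (3.2). For $d_i=\mathbb I\{i>n\}$ it is an increasing affine function of the statistic (3.1) with Wilcoxon scores. Since $T$ is bounded, we may assume that $c$ is bounded.

Put $D=\psi-\phi$. By $L^1$ approximation and homogeneity, every nonnegative integrable $f$ satisfies

$$\int D(z)\prod_if(z_i-td_i\delta)\,dz\ge0\quad(0<t<t_0),\qquad\int D(z)\prod_if(z_i)\,dz=0. \tag{A.9}$$

The equality follows by letting $t\to0$ and using the null inequality.

In this equality take $f=\sum_it_i\mathbb I_{C_i}$, for bounded Borel sets $C_i$, and extract the coefficient of $t_1\cdots t_N$. It follows that the sum of $D$ over all permutations of its arguments vanishes almost everywhere. Consequently,

$$\int Dg=0\qquad\text{for every integrable symmetric function }g. \tag{A.10}$$

Apply Proposition 2.1 with $\tau(ds)=\sigma(ds)/(s^T\delta)$. This measure is finite because $s^T\delta\ge\min_i\delta_i>0$, and it gives $\gamma(\delta)=1$. Write $x=u\delta+v$ and $z_i=u_i\delta+v_i$, with $v$ and $v_i$ orthogonal to $\delta$.

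The function $f(x)=f_0(x)\exp(-\varepsilon^2u^2-|v|^2)$ is almost surely integrable. Taking expectations in (A.9), we see that $t\mapsto\int D(z)M_\varepsilon((z_i-td_i\delta)_i)\,dz$ is nonnegative on $(0,t_0)$ and vanishes at $0$, where

$$M_\varepsilon(z)=\exp\Big\{-\sum_{i<j}\gamma(z_i-z_j)-\varepsilon^2\sum_iu_i^2-\sum_i|v_i|^2\Big\}.$$

The seminorm $\gamma$ is Lipschitz, and its derivative along $\delta$ equals $\int\operatorname{sgn}(s^Tx)\,\sigma(ds)$ for almost every $x$. The Gaussian factors justify differentiation under the integral. Hence

$$\int D\,M_\varepsilon\Big\{T+2\varepsilon^2\sum_id_iu_i\Big\}\,dz\ge0.$$

By (A.10) we may replace $T$ by $T-c$, and $u_i$ by $u_i-\bar u$, where $\bar u$ is the mean of the $u_i$. Since $D(T-c)\le0$ everywhere, we get

$$\int|D|\,|T-c|\,M_\varepsilon\,dz\le2\varepsilon^2\sum_i|d_i|\int|u_i-\bar u|\,M_\varepsilon\,dz. \tag{A.11}$$

From $\gamma(u\delta+v)\ge|u|-C|v|$ we obtain

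$$M_\varepsilon(z)\le e^{-\varepsilon^2u_1^2}\prod_{i\ge2}e^{-|u_i-u_1|}\prod_ie^{-|v_i|^2+CN|v_i|}.$$

So the integrals on the right of (A.11) are $O(1/\varepsilon)$, and the right side tends to zero with $\varepsilon$. The left side increases as $\varepsilon$ decreases. Therefore $D=0$ almost everywhere on $\{T\ne c\}$.

On $\{T=c\}$ we have $D=\psi\ge0$. Applying (A.10) with a positive $g$ shows that $D=0$ almost everywhere there too. $\square$

**Proof of Proposition 3.1.** Let $\psi$ be at least as good as the signed rank test $\phi$, and put $D=\psi-\phi$. Then (A.9) holds, with $d_i=\delta=1$, for all even $f$.

Take $f(x)=f_0(|x|)e^{-(N+1)|x|}$, with $\gamma(x)=|x|$ in Proposition 2.1. Since $\sum_{i<j}\big||z_i|-|z_j|\big|=\sum_i(2R_i^+-N-1)|z_i|$,

$$M(z):=\mathbb E\prod_if(z_i)=\exp\Big(-2\sum_iR_i^+|z_i|\Big).$$

The exponent is Lipschitz and $M$ is integrable. As before, $\int DM=0$, and differentiation at $t=0$ gives

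$$\int DM\Big\{\sum_iR_i^+\operatorname{sgn}(z_i)-c\Big\}\,dz\ge0.$$

We may assume that $c$ is not a possible value of the statistic. The integrand is then negative wherever $D\ne0$, so $D=0$ almost everywhere. $\square$

The proof of Theorem 3.3 requires some notation and two lemmas. All constants depend only on $K$, all error terms are uniform under (3.3) and (3.4), and $N$ is large.

For finite nonnegative measures on $\mathcal W$, write $\mu\succeq\nu$ if they have the same total mass and $\sum_w\mu(w)\pi(w)\ge\sum_w\nu(w)\pi(w)$ for all continuous $P$ and $Q$. This relation is transitive and is preserved by nonnegative linear combinations.

A *profile* for a block system is a vector $u\in[0,1]^N$ with sum $m$, which is constant on each block and takes values in $\{0,1\}$ elsewhere. We put $T(u)=\sum_ia_iu_i$. A profile is *integral* if its block sums are integers. In that case $\mathrm{Sh}(u)$ denotes the uniform law on the words with the same block sums and outside letters as $u$. Its mean is $u$. Proposition 2.2 and Jensen's inequality give

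$$\rho\succeq\mathrm{Sh}(u)\qquad\text{if }\rho\text{ is shuffled and its mean }u\text{ is integral.} \tag{A.12}$$

Let $L=\lfloor N^{2/3}\rfloor$. Let $\mathcal B$ consist of as many blocks of length $L$ as fit into $(N/4,3N/4)$, with exactly two positions between consecutive blocks. Their number is $J\sim N^{1/3}/2$. By (3.3) and monotonicity, the scores are bounded on this range.

**Lemma A.1.** *Every $\mathcal B$-profile $u$ is the mean of a $\mathcal B$-shuffled measure supported on $\{w:|T(w)-T(u)|\le CN^{1/3}\}$.*

*Proof.* Consider the profiles which have the same outside letters and the same value of $T$ as $u$. They form the cube $[0,1]^J$ cut by two linear equations. It suffices to treat a vertex of this polytope, and a vertex has at most two block values in $(0,1)$.

The corresponding block sums add up to an integer. So the vertex is a convex combination of at most two integral profiles, obtained by changing these sums by less than one. This changes $T$ by $O(1)$. Shuffling affects only these two blocks, and changes $T$ by at most $2L\cdot KL/N=O(N^{1/3})$. $\square$

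**Lemma A.2.** *For every integral $\mathcal B$-profile $x$ there is a probability measure $\nu$, supported on $\{w:|T(w)-T(x)|\le CN^{1/3}\}$, such that $\mathrm{Sh}(x)\succeq\nu$.*

*Proof.* Let $\ell=\lfloor\sqrt L\rfloor$. Inside each block place $\ell-1$ pairwise nonadjacent sub-blocks of length $\ell$. At most $3\ell$ positions of the block remain uncovered. Condition $\mathrm{Sh}(x)$ on the letters at all uncovered positions.

The conditional law is shuffled for the system of sub-blocks. Within each original block, the sub-block sums are exchangeable and have a fixed total. Let $y^*$ be an integer vector with these totals whose entries within each original block differ by at most one.

Within each block, $y^*$ is majorized by every possible vector $y$ of sub-block sums. It is therefore a convex combination of within-block permutations of $y$ [Marshall, Olkin and Arnold (2011)]. The average of $\Phi$ over these permutations is convex and invariant under them, so its value at $y$ is at least its value at $y^*$.

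Thus the conditional law is $\succeq$ the law obtained by permuting $y^*$ at random within the blocks and then shuffling the sub-blocks. Let $\nu$ be the mixture of the latter laws over the conditioning letters.

If $x$ has the value $\theta$ on a block, each entry of $y^*$ in that block is $\theta\ell+O(1)$. Hence, for $w$ in the support of $\nu$, the partial sums $\sum_{j\le i}(w_j-x_j)$ are $O(\ell)$ inside the blocks and vanish outside them. Summation by parts and (3.3) give $|T(w)-T(x)|\le C\ell$. $\square$

**Proof of Theorem 3.3.** Put

$$\mathcal A=\{w:c_-<T(w)<c_+\},\qquad\mathcal R=\{w:T(w)\notin[c_-,c_+]\}.$$

We shall construct probability measures $\mu$ on $\mathcal A$ and $\nu$ on $\mathcal R$ with $\mu\succeq\nu$. Then $\psi(w)=\phi(w)+\mu(w)-\nu(w)$ takes values in $[0,1]$ and satisfies (i) and (ii).

Two operations on profiles will be used.

*Steering.* Let $E_1$ and $E_2$ be the unions of the first and of the last $\lfloor J/3\rfloor$ blocks. Each contains a number of positions of order $N$. Their average scores are bounded and, by (3.3), differ by at least a positive constant. Solving two linear equations shows that, for any $b$ and $b'$, there is a vector $e$ such that

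$$\sum_ie_i=b,\qquad T(e)=b',\qquad\|e\|_\infty\le C(|b|+|b'|)/N, \tag{A.13}$$

which is constant on $E_1$ and on $E_2$ and vanishes elsewhere.

*Rounding.* The noninteger block sums of a profile can be rounded up or down while their total is preserved. This changes each coordinate by at most $1/L$, and changes $T$ by $O(J)=O(N^{1/3})$.

*Step 1: replacing a long run by a shuffle.* Take $\lfloor\eta J\rfloor$ consecutive blocks between $E_1$ and $E_2$, where the small constant $\eta>0$ is chosen below. Merge them, together with the gaps between them, into one block $B_*$. Call the resulting block system $\mathcal B_*$.

Let $\lambda=m/N$. Average the word with letters $\lfloor i\lambda\rfloor-\lfloor(i-1)\lambda\rfloor$ over the blocks of $\mathcal B_*$. This gives an integral profile $u^0$ whose block values are $\lambda+O(1/L)$. The partial sums of $u^0_i-\lambda$ are bounded by one, so $|T(u^0)|\le a_N-a_1\le2\sqrt{KN}$.

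Steering with $b=0$ and then rounding, we obtain integral $\mathcal B_*$-profiles $u^+$ and $u^-$. They agree with $u^0$ outside $E_1\cup E_2$, have block values $\lambda+o(1)$, and satisfy

$$T(u^\pm)=c_\pm\mp N^{2/5}+O(N^{1/3}).$$

Let $\theta\in(0,1)$ be their common value on $B_*$. Let $e$ be the indicator of $B_*$ plus a steering vector, chosen so that $\sum_ie_i=T(e)=0$. By (A.13), $|e_i|\le C\eta$ outside $B_*$. Fix $\eta$ so small that

$$u^\pm+(1-\theta)e\qquad\text{and}\qquad u^\pm-\theta e \tag{A.14}$$

belong to $[0,1]^N$. These vectors are $\mathcal B$-profiles. On all of $B_*$ the first equals one and the second equals zero.

Apply Lemma A.1 to the two profiles, and mix the resulting measures with weights $\theta$ and $1-\theta$. The mixture $\mu^\pm$ is supported on $\mathcal A$ and has mean $u^\pm$. It is $\mathcal B_*$-shuffled, because each of its words is constant on $B_*$. By (A.12) for the system $\mathcal B_*$,

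$$\mu^\pm\succeq\rho^\pm:=\mathrm{Sh}(u^\pm). \tag{A.15}$$

*Step 2: regrouping.* Let $\omega$ denote the $O(J)$ letters in the gaps inside $B_*$. Its law is the same under $\rho^+$ and $\rho^-$. For each $\omega$, the conditional laws $\rho^+_\omega$ and $\rho^-_\omega$ are $\mathcal B$-shuffled and have the same outside letters. All estimates in Steps 2 and 3 are uniform in $\omega$.

Let $\bar w$ be the average of $w$ over the blocks of $\mathcal B$. Conditioning on $\omega$ changes the mean vector by $O(J)$ in the $\ell^1$ norm, and only on $B_*$. Hence, under $\rho^\pm_\omega$,

$$T(\bar w)=c_\pm+O(N^{2/5})+V,$$

where the error term is nonrandom, and $V$ is centered with a law that does not depend on the sign.

The variable $V$ is a centered sum of block-averaged scores from $B_*$, sampled without replacement with sampling fraction $\lambda+o(1)$. This population is bounded and has size of order $N$. By (3.3), its variance is bounded below by a positive constant. Thus $\varsigma^2:=\operatorname{Var}V$ is of exact order $N$. The central limit theorem for sampling without replacement [Wald and Wolfowitz (1944)] shows that $V/\varsigma$ converges in law to a standard normal variable $\xi$. This holds along any sequence of the parameters and of $\omega$, and therefore uniformly.

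Put $c_0=(c_++c_-)/2$ and $g=(c_+-c_-)/2$. Write

$$\rho^+_\omega+\rho^-_\omega=\tau^+_\omega+\tau^-_\omega,$$

where the terms on the right are the restrictions of the sum to $\{T(\bar w)>c_0\}$ and to its complement. The mass of $\tau^+_\omega$ is

$$\mathbb P(\varsigma\xi>-g)+\mathbb P(\varsigma\xi>g)+o(1)=1+o(1).$$

Since $V/\varsigma$ has unit variance, it is uniformly integrable, and so

$$\begin{aligned}\int\{T(\bar w)-c_0\}\,d\tau^+_\omega&=\mathbb E[\varsigma\xi+g]_++\mathbb E[\varsigma\xi-g]_++o(\sqrt N)\\&=g+2\,\mathbb E[\varsigma\xi-g]_++o(\sqrt N).\end{aligned}$$

The ratio $g/\varsigma$ is bounded, so $\mathbb E[\varsigma\xi-g]_+$ is of exact order $\sqrt N$.

Let $\hat\tau$ be $\tau^+_\omega$ normalized to mass one. It is $\mathcal B$-shuffled, because the restriction depends only on the block sums. Its mean $v$ is a $\mathcal B$-profile which satisfies, for a constant $\kappa>0$,

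$$c_++2\kappa\sqrt N\le T(v)\le C\sqrt N. \tag{A.16}$$

The block values of $v$ are $\lambda+o(1)$. Indeed, under $\rho^\pm_\omega$ every block average has mean $\lambda+o(1)$ and variance $O(1/L)$.

*Step 3: moving into the rejection region.* Steer $v$ to a profile $v'$ with $T(v')=c_0$. Its block values are again $\lambda+o(1)$. By (A.16) we can fix a constant $\varepsilon\in(0,1)$ such that $v''=(1-\varepsilon)v+\varepsilon v'$ satisfies $T(v'')\ge c_++\kappa\sqrt N$.

Round $v''$ to an integral profile $x$, and put $u=v'+(x-v'')/\varepsilon$. Then $u$ is a profile with the same outside letters as $v$, and

$$x=(1-\varepsilon)v+\varepsilon u,\qquad T(u)=c_0+O(N^{1/3}),\qquad T(x)\ge c_++\kappa\sqrt N-O(N^{1/3}).$$

By (3.4), Lemma A.1 provides a shuffled measure $\mu_u$ on $\mathcal A$ with mean $u$. From (A.12) and Lemma A.2,

$$(1-\varepsilon)\hat\tau+\varepsilon\mu_u\succeq\mathrm{Sh}(x)\succeq\nu_x,$$

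where $\nu_x$ is supported on $\mathcal R$. The same argument, with the inequalities for $T$ reversed, applies to $\tau^-_\omega$.

Rescale these relations and average over $\omega$. This yields measures $\mu'$ on $\mathcal A$ and $\nu'$ on $\mathcal R$ with $\rho^++\rho^-+\mu'\succeq\nu'$. Together with (A.15), we have

$$\mu^++\mu^-+\mu'\succeq\nu'.$$

Normalizing both sides gives $\mu$ and $\nu$, and proves (i) and (ii).

*Step 4: strict inequality.* Suppose that $P$ and $Q$ have the same support and that equality holds in (ii). Transform the data by the distribution function of $(P+Q)/2$. We may then assume that both laws have support $[0,1]$.

Equality must hold in (A.15) at $(P,Q)$. Consider the representation (A.1) for $\mathcal B_*$, and let $y^1$ and $y^0$ be the block sums of the two profiles in (A.14) with the plus sign. Since

$$\sum_w\mu^+(w)\pi(w)\ge\theta\Phi(y^1)+(1-\theta)\Phi(y^0)\ge\Phi(\theta y^1+(1-\theta)y^0)=\sum_w\rho^+(w)\pi(w),$$

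the integrands of (A.1) at $y^1$ and $y^0$ agree $\Lambda$-almost everywhere. That is,

$$\sum_{B\in\mathcal B_*}\Big(\sum_{i\in B}e_i\Big)\log\frac{Q(I_B)}{P(I_B)}=0.$$

The left side is continuous in the endpoints of the intervals, and $\Lambda$ gives positive mass to every nonempty open set of increasing vectors with entries in $(0,1)$. The identity therefore holds for all such vectors.

Consecutive blocks are separated by two positions, so $I_{B_*}$ shares no endpoint with another $I_B$. By placing all other variables near $0$ or $1$, we can change $I_{B_*}$ from any compact subinterval of $(0,1)$ to any other while the remaining intervals stay fixed. Its coefficient is $|B_*|\ne0$. Hence $Q(I)/P(I)$ is the same for all such intervals $I$, and $P=Q$. This proves (iii). $\square$

**Proof of Theorem 3.4.** The assertion about $I_{n,m}$ follows from Theorem 3.1.

Let $v=(1,-1,\dots,-1)^T$ and $\mathcal L=\{tv:t\in\mathbb R\}$. Suppose the observations are distinct points of $\mathcal L$, and let $W$ be the centered WMW statistic of their coordinates $t$. Then $W(s)=\operatorname{sgn}(s^Tv)W$. Both signs of $s^Tv$ occur on sets of directions of positive measure. Therefore

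$$S_{n,m}=|W|,\qquad I^+_{n,m}=\sigma_+[W]_++\sigma_-[-W]_+,$$

with constants $\sigma_\pm>0$.

On such samples each of the two permutation tests is a two-sided test based on $T=W/\{2(N+1)\}$, which corresponds to the scores $a_i=i/(N+1)-1/2$. Asymptotic normality of $W$ gives (3.4), after enlarging $K$ if necessary. On these samples replace the test by the one from Theorem 3.3, and leave it unchanged on all other samples.

For nonatomic $P$ and $Q$, the power changes by $P(\mathcal L)^nQ(\mathcal L)^m$ times the univariate gain at the pair $(P(\cdot\mid\mathcal L),Q(\cdot\mid\mathcal L))$, and it does not change if $P(\mathcal L)Q(\mathcal L)=0$. The change is always nonnegative, and it is zero when $P=Q$.

It remains to find an ordered pair at which the change is positive. Let $P'\ne Q'$ be nonatomic laws whose common support is a compact segment of $\mathcal L$. Let $P_-$ and $Q_+$ be uniform laws on cubes which lie, respectively, below and above the whole segment. Put

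$$P=\tfrac12(P_-+P'),\qquad Q=\tfrac12(Q'+Q_+).$$

Since $P_-\prec_{\rm st}Q'$ and $P'\prec_{\rm st}Q_+$, we have $P\prec_{\rm st}Q$. The gain at this pair is positive by Theorem 3.3(iii). $\square$
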